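\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\def\E{\mathbb{E}}\def\I{\mathbb{I}}\def\D{\mathbb{D}}
\def\gI{\mathcal{I}}\def\gO{\mathcal{O}}\def\gU{\mathcal{U}}
\def\gR{\mathcal{R}}\def\gD{\mathcal{D}}\def\gG{\mathcal{G}}
\def\FDP{{\rm FDP}}\def\FDR{{\rm FDR}}\def\TDP{{\rm TDP}}\def\Beta{{\rm Beta}}
\def\Fb{\bar F}\def\hl{\widehat\lambda}\def\hN{\widehat N}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Oracle Novelty Detection without Calibration Data\\ via Hazard Floors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distribution-free methods need about $m/k$ clean calibration points to find $k$ novelties among $m$ test points with false discovery rate (FDR) control. We show that one qualitative condition on the inliers, an increasing hazard rate, allows the contaminated test data to replace the calibration data entirely. Our procedure controls the FDR in finite samples for every such null distribution and for arbitrary novelties. It needs no clean point when a bound such as $k\le m/2$ is known. For every such null, all sparse sequences $1\ll k\ll m$ and all novelties with bounded densities, it asymptotically makes the discoveries of the Benjamini--Hochberg procedure that knows the null. For more concentrated novelties and Gaussian inliers, we find the exact price paid by threshold rules: with $(m/k)^\theta$ calibration points, the level is divided by $2/(1+\sqrt\theta)$. For conditional novelties, finite-sample control holds under arbitrary covariate shift with a score learned from censored test data by any algorithm, and oracle power is attained in smooth location-scale models.
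\end{abstract}

\section{Introduction}\label{sec:intro}

Fraud screening, medical monitoring and scientific surveys all ask for the few observations in a large batch that were not generated like the rest. The analyst holds a calibration sample $\gD_c$ of $n$ points from an unknown distribution $P$, together with $m$ test points $Z_j\sim Q_j$, and considers
\[
\mathbb H_{0,j}:Q_j=P\quad\text{versus}\quad\mathbb H_{1,j}:Q_j\ne P .
\]
When $Z=(X,W)$ and only the behaviour of the response $W$ given the covariate $X$ matters, the targets are \textbf{conditional novelties}, and the hypotheses become
\[
\mathbb H_{0,j}:Q_{j,W\mid X}=P_{W\mid X}\quad\text{versus}\quad\mathbb H_{1,j}:Q_{j,W\mid X}\ne P_{W\mid X}.
\]
In both problems, test points are plentiful and verified inliers are expensive. This paper determines how far the former can stand in for the latter.

\subsection{Related works and motivation}

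The Benjamini--Hochberg (BH) procedure \citep{bh} applied to conformal p-values controls the FDR for every $P$ \citep{bates}. Its weakness is resolution: to make $k$ discoveries it needs $n\gtrsim m/k$ \citep{mary}. Neither smoothing nor reweighting removes this limitation \citep{deng,henn}, and localizing in $X$ \citep{lcp} makes it more severe.

\citet{del} therefore asked how test data can be put to work when calibration data are scarce. Their data-enhanced localization uses the test sample to improve a kernel score, and controls the FDR by conditional calibration \citep{fithian} when the covariate distribution does not shift. They left two problems open: replacing the kernel estimator by general machine learning, and tuning without conditional calibration. In their method, as in those of \citet{ada} and \citet{lee}, the test data improve the \emph{score}. The \emph{threshold} is still set by the calibration sample, so the requirement $n\gtrsim m/k$ remains.

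Setting the threshold from the test data is the empirical null problem of \citet{efron}. \citet{rv} settled it asymptotically for a Gaussian null with unknown mean and variance, and for location families of known shape. Nonparametric results with FDR control rely on a null that is symmetric about a known point \citep{ac,tian}. We know of no earlier method that combines finite-sample FDR control with oracle power, uses no clean data, and allows a null of unknown location, scale and shape.

Our starting point is an elementary inequality. Let the test scores have density $q=\pi_0f+\pi_1g$, where $f$ is the inlier density, and write bars for survival functions. Since $\pi_0f\le q$, the fraction of inliers above $t$ satisfies
\begin{equation}\label{eq:idea}
\frac{\pi_0\Fb(t)}{\bar Q(t)}\le\frac{q(t)/\bar Q(t)}{f(t)/\Fb(t)}=\frac{\text{hazard rate of the test scores}}{\text{hazard rate of the inlier scores}} .
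\end{equation}
The numerator is observable. So the tiny probability $\Fb(t)$ never has to be estimated: a lower bound on the inlier hazard is enough. If that hazard increases, such a bound can be obtained in the bulk of the data and carried into the tail.

\subsection{Our contributions}

We turn \eqref{eq:idea} into a procedure called Hazard-Floor Calibration (HFC).
\begin{itemize}
\item HFC controls the FDR in finite samples for every null with increasing hazard and arbitrary, even adversarial, novelties (Theorem~\ref{the:valid}). It attains the power of oracle BH with $n=0$ if the novelty fraction is known to be bounded away from one. Without that knowledge, it suffices that $n\to\infty$, however slowly (Theorem~\ref{the:oracle}). The tail condition cannot simply be dropped, and it does not rescue p-values computed from calibration data alone (Proposition~\ref{pro:barrier}).
\item For conditional novelties, HFC accepts a score trained and tuned by any algorithm. It needs neither conditional calibration nor equal covariate distributions (Theorem~\ref{the:cond}), and it matches the oracle that knows $P_{W\mid X}$ (Theorem~\ref{the:condpower}). Under our tail condition, this answers both problems of \citet{del}.
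\item In the Gaussian model we determine when oracle power becomes impossible, and we compute the exact constant that is then lost, as a function of $n$ (Theorem~\ref{the:price}).
\end{itemize}

\section{Calibration by the test data}\label{sec:marginal}

Section~\ref{sec:recap} fixes the notation and describes the obstacle. Section~\ref{sec:hfc} defines HFC and states its validity and efficiency.

\subsection{Recap: the calibration barrier}\label{sec:recap}

Let $\gU$ index the test points. It is the union of the inliers $\gI$ and the novelties $\gO$, with $k=|\gO|$. Each point has a real score $V_j$, and large scores suggest novelty. For a rejection set $\gR$, put
\[
\FDP=\frac{|\gR\cap\gI|}{|\gR|\vee1},\qquad \TDP=\frac{|\gR\cap\gO|}{k\vee1},\qquad \FDR=\E(\FDP).
\]
The power is $\E(\TDP)$. The inlier scores have distribution $F$, density $f$ and survival function $\Fb$. Their hazard is $h=f/\Fb$, with $h=\infty$ where $\Fb=0$. Our benchmark is the oracle $\gR^*_\alpha$, which is BH at level $\alpha$ applied to the unknown p-values $\Fb(V_j)$.

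Negative results are stated in the \emph{Gaussian model}. Here inlier scores are $N(0,1)$, each test point is independently a novelty with probability $\pi=m^{-\beta}$ for a fixed $0<\beta<1$, and novelty scores are i.i.d.\ from a distribution $G$.

\begin{proposition}\label{pro:barrier}
In the Gaussian model, the power is at most $\alpha+o(1)$ in each of the following cases.
\begin{enumerate}
\item[(i)] We have $n\pi\to0$, and the procedure has $\FDR\le\alpha$ for every $F$.
\item[(ii)] We have $n=m^{o(1)}$ and $G=N(\mu,1)$ with $0\le\mu=O(\sqrt{\log m})$. The p-values $p_j=p(V_j,\gD_c)$ are valid for every log-concave $f$. The procedure has $\FDR\le\alpha$ and, like BH, rejects only points with $p_j\le\alpha|\gR|/m$.
\end{enumerate}
\end{proposition}

Part (i) is the familiar barrier in the form we need \citep[compare][]{mary}. It shows that some condition on $F$ is unavoidable. Part (ii) shows that extrapolating from the calibration sample fails even under log-concavity. The other test points must take part.

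\subsection{Hazard-floor calibration}\label{sec:hfc}

\begin{assumption}\label{ass:ifr}
The calibration scores and the test inlier scores are i.i.d.\ from $F$. For a known $\Gamma\ge1$, we have $h(t)\ge h(s)/\Gamma$ whenever $s\le t$. For a known integer $b\le m$, we have $k\le b$.
\end{assumption}

The novelty scores are unrestricted and may depend on the inlier scores. Both $n=0$ and the vacuous choice $b=m$ are permitted.

\begin{remark}
The case $\Gamma=1$ is the class of distributions with increasing hazard rate. It contains every log-concave density. After taking logarithms of the scores, it also contains the Pareto, lognormal and absolute Student distributions. Values $\Gamma>1$ admit multimodal nulls such as finite Gaussian mixtures.
\end{remark}

Write $S_1\ge\dots\ge S_m$ for the sorted test scores and $Y_1\ge\dots\ge Y_n$ for the sorted calibration scores. Let $\gR_r$ index the $r$ largest test scores, with ties broken by index, and let $N_r=|\gR_r\cap\gI|$. Fix a tolerance $\delta\in(0,\alpha)$ and put $\D=\{1,2,4,8,\dots\}$.

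\textbf{The floor.} Let $L(q,M)$ and $U(q,M)$ be the lower and upper $\delta/(16q)$ quantiles of $\Beta(q,M-q+1)$. For $q\in\D$, define the following pairs.
\[
\begin{array}{lll}
&\text{lower anchor }(a,L)&\text{upper anchor }(s,U)\\[2pt]
q\le n:&(Y_q,\;L(q,n))&(Y_q,\;U(q,n))\\
q\le m-b:&(S_{q+b},\;L(q,m))&(S_q,\;U(q,m-b))
\end{array}
\]
With high probability, $\Fb(a)\ge L$ and $\Fb(s)\le U$ for all anchors. The average hazard on $[a,s]$ is then at least $\log(L/U)/(s-a)$. We define the \emph{hazard floor}
\begin{equation}\label{eq:floor}
\hl(t)=\frac1\Gamma\max\Big(\{0\}\cup\Big\{\frac{\log(L/U)}{s-a}:\ a<s\le t\Big\}\Big),
\end{equation}
where the maximum runs over all pairs of a lower and an upper anchor.

\textbf{The gap bound.} An inlier that exceeds $S_{r+D}$ should also exceed $S_r$ with probability at most
\[
p_{r,D}=\exp\{-\hl(S_{r+D})(S_r-S_{r+D})\}.
\]
Only $D$ points fail to do so, and this limits the number of inliers that succeed. Let ${\rm NB}(D,p)$ count the successes before the $D$th failure in trials with success probability $p$. Put
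\[
Q_\gamma(D,p)=\max\{v\ge0:\Pr({\rm NB}(D,p)\ge v)>\gamma\},\qquad \gamma_{r,D}=\frac{\delta}{4r(r+1)D},
\]
with $Q_\gamma(D,1)=\infty$. Define $\hN_0=0$ and
\begin{equation}\label{eq:bound}
\hN_r=r\wedge\min_{D\in\D,\;D\le m-r}Q_{\gamma_{r,D}}(D,p_{r,D}),\qquad
\bar N_r=\min_{0\le r'\le r}(\hN_{r'}+r-r').
\end{equation}

\begin{algorithm}[htbp]
\caption{Novelty detection with HFC}\label{alg:hfc}
\begin{algorithmic}[1]
\REQUIRE Test scores; calibration scores, if any; level $\alpha$; tolerance $\delta$; constants $\Gamma$ and $b$
\STATE Compute the floor $\hl$ in \eqref{eq:floor};
\STATE Compute the bounds $\bar N_r$ in \eqref{eq:bound};
\STATE Set $\widehat r=\max\{r\ge0:\bar N_r\le(\alpha-\delta)r\}$;
\ENSURE Detected novelty set $\gR=\gR_{\widehat r}$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:hfc} is deterministic and evaluates $O(m\log m)$ negative binomial quantiles.

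\begin{theorem}\label{the:valid}
Under Assumption~\ref{ass:ifr}, for all $m\ge1$ and $n\ge0$,
\[
\Pr(N_r\le\bar N_r\text{ for all }r)\ge1-\delta .
\]
Consequently, Algorithm~\ref{alg:hfc} satisfies $\Pr(\FDP>\alpha-\delta)\le\delta$ and $\FDR\le\alpha$.
\end{theorem}

To study power, we fix $F$ and $\Gamma$ and let $m\to\infty$, with
\begin{equation}\label{eq:regime}
k\to\infty,\qquad k/m\to0,\qquad \delta\to0,\qquad \log(1/\delta)=o(k).
\end{equation}
For example, $\delta=1/m$ is allowed when $k\gg\log m$. Either of two sources of information suffices.
\begin{itemize}
\item[(T)] \emph{Test data only.} We have $b\le\bar\pi m$ for a constant $\bar\pi<1$, and $n$ is arbitrary. Put $\nu_m=k/m$.
\item[(C)] \emph{A small calibration sample.} We have $n\to\infty$ and $\log(1/\delta)=o(\sqrt n)$, and $b$ is arbitrary. Put $\nu_m=\max(k/m,n^{-1/2})$.
\end{itemize}
The floor that these sources certify has at least the order of
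\[
\lambda_m=\frac{\log(1/\nu_m)}{1+|\Fb^{-1}(\nu_m)|}.
\]

\begin{theorem}\label{the:oracle}
Suppose that Assumption~\ref{ass:ifr}, \eqref{eq:regime} and either (T) or (C) hold. Suppose also that
\begin{enumerate}
\item[(a)] all novelty scores have densities bounded by some $g_m=o(\lambda_m)$, or
\item[(b)] $\Gamma=1$ and $h$ is bounded.
\end{enumerate}
Then, for every $\alpha'<\alpha$, the output of Algorithm~\ref{alg:hfc} satisfies
\[
|\gR^*_{\alpha'}\setminus\gR|/k\to0\quad\text{in probability}.
\]
In particular, $\TDP(\gR)\ge\TDP(\gR^*_{\alpha'})-o_p(1)$. If $\Gamma=1$ and the novelty densities are uniformly bounded, then (a) or (b) holds automatically.
\end{theorem}

The last sentence covers every log-concave null under arbitrary location shifts. For instance, take $N(0,1)$ inliers and novelties of mean $\sqrt{2\log(m/k)}+c$. This is the sharp boundary for a known null \citep{acr}, at which oracle BH has limiting power $\Phi(c)$. HFC reaches this power with no clean data and no knowledge that the null is Gaussian.

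\section{Conditional novelty detection algorithm}\label{sec:cond}

Section~\ref{sec:learn} extends HFC to scores learned from the test data. Section~\ref{sec:local} gives a learner that attains the conditional oracle.

\subsection{Novelty detection with learned scores}\label{sec:learn}

Let $h(w\mid x)$ be the hazard of $P_{W\mid X=x}$, which is assumed to have a density.

\begin{assumption}\label{ass:cond}
Given all covariates, the calibration responses and test inlier responses are independent, follow $P_{W\mid X}$, and are independent of the novelty responses. We know a bound $b\ge k$, a constant $\Gamma\ge1$ and a nondecreasing function $\psi$ with $\psi(w)\ge w$ such that
\[
h(w\mid x)\ge h(w'\mid x')/\Gamma\qquad\text{for all }x,x'\text{ whenever }w\ge\psi(w').
\]
\end{assumption}

Nothing is assumed about the covariates, and no smoothness is needed. As an example, let $W=\mu(X)+\sigma(X)\varepsilon$, where $\varepsilon$ has an unknown law with increasing hazard, $|\mu|\le B$ and $1\le\sigma\le\Gamma$. The hazard condition then holds with $\psi(w)=\Gamma(w+B)_++B$. Indeed, $w\ge\psi(w')$ gives
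\[
\frac{w-\mu(x)}{\sigma(x)}\ge(w'+B)_+\ge\frac{w'-\mu(x')}{\sigma(x')}.
\]

We obtain a floor from the raw responses $W_{(1)}\ge\dots\ge W_{(m)}$ of the test sample. We then hide from the learner only the amounts by which responses exceed a high level.

\begin{algorithm}[htbp]
\caption{Conditional novelty detection with HFC}\label{alg:cond}
\begin{algorithmic}[1]
\REQUIRE Test data; $\gD_c$, if any; $\alpha,\delta,\Gamma,\psi,b$; integers $1\le q_1<q_2\le m-b$
\STATE Set $u=W_{(q_1)}$, $a=W_{(q_2+b)}$ and $u^*=\psi(u)$;
\STATE Set $\hl_0=\log(1/U)/\{\Gamma(u-a)\}$, where $U$ is the upper $\delta/2$ quantile of $\Beta(q_1,q_2-q_1)$;
\STATE From $\gD_c$ and $\{(X_j,W_j\wedge u^*)\}_{j\in\gU}$, use any method to learn a constant $M$ and a score $V(x,w)$ that is continuously differentiable in $w$ with $0<\partial_wV\le M$;
\STATE Set $V_j=V(X_j,W_j)$, $t_0=\max_{j\in\gU}V(X_j,u^*)$ and $\hl(t)=(\hl_0/M)\,\I\{t\ge t_0\}$;
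\STATE Run steps 2 and 3 of Algorithm~\ref{alg:hfc};
\ENSURE Detected novelty set $\gR$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{the:cond}
Under Assumption~\ref{ass:cond}, the conclusions of Theorem~\ref{the:valid} hold for Algorithm~\ref{alg:cond}, conditionally on all covariates and for every learner in step 3.
\end{theorem}

Step 3 may include any amount of bandwidth or model selection. It is performed once, and it need not be accurate or stable.

\subsection{Data-driven localization}\label{sec:local}

For covariates in $[0,1]^d$, partition the domain into cubes of side $1/\lceil\exp(\sqrt{\log m})\rceil$. In each cube, let $\widehat\mu$ and $\widehat\mu+\widehat\sigma$ be the median and the upper quartile of the censored test responses. If the cube is empty or the two coincide, set $(\widehat\mu,\widehat\sigma)=(0,1)$. Use
\begin{equation}\label{eq:learner}
V(x,w)=\frac{w-\widehat\mu(x)}{\widehat\sigma(x)},\quad M=\max_x\frac1{\widehat\sigma(x)},\quad q_1=\Big\lceil\frac m{\log m}\Big\rceil,\quad q_2=\Big\lfloor\frac{m-b}2\Big\rfloor .
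\end{equation}

\begin{theorem}\label{the:condpower}
Let Assumption~\ref{ass:cond} hold with fixed $\Gamma$ and $\psi$, where $\psi(w)\le C(1+|w|)$. Assume \eqref{eq:regime}, (T) and $k\le m^{1-\beta}$ for some $\beta>0$. Write $W_j=\mu(X_j)+\sigma(X_j)\varepsilon_j$, and suppose the following.
\begin{enumerate}
\item[(1)] The functions $\mu$ and $\sigma>0$ are H\"older continuous, with any exponent.
\item[(2)] The test inlier covariates are i.i.d.\ with a density bounded away from zero on $[0,1]^d$.
\item[(3)] The inlier noise is independent of the covariates. Its law $F$ has a log-concave density, and $-\log\Fb(t)\asymp t^\kappa$ as $t\to\infty$ for some $\kappa>1$.
\item[(4)] For novelties, the variables $\varepsilon_j$ have uniformly bounded densities.
\end{enumerate}
Then Algorithm~\ref{alg:cond} with \eqref{eq:learner} satisfies $\TDP(\gR)\ge\TDP(\gR^*_\alpha)-o_p(1)$, where $\gR^*_\alpha$ is BH applied to the conditional oracle p-values $\Fb(\varepsilon_j)$.
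\end{theorem}

The procedure uses no calibration point and does not know $\mu$, $\sigma$, $F$, $k$ or the smoothness.

\section{Optimality and evaluation}\label{sec:price}

Theorem~\ref{the:oracle} excludes novelties that concentrate on the scale $1/\lambda_m$ when the hazard is unbounded. We now show that there is a real loss on this scale, and that HFC incurs the least possible loss.

Consider the Gaussian model with $\alpha<1/2$ and $n=\lfloor\pi^{-\theta}\rfloor$, where $0\le\theta<1$. For $x>0$, let $\gG_x$ be the set of distributions supported on $[\mu,\infty)$, where $\bar\Phi(\mu)=x\pi$. Rejecting all scores above $\mu$ gives an FDP tending to $x/(1+x)$. Thus oracle BH finds all novelties when $x/(1+x)<\alpha$. Define
\[
\rho=\frac2{1+\sqrt\theta}.
\]
Below, a guarantee is \emph{uniform} if it holds uniformly over log-concave $f$, sets $\gO$ with $k\le m/2$, and independent novelty scores with arbitrary distributions.

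\begin{theorem}\label{the:price}
\begin{enumerate}
\item[(i)] Suppose $\rho x/(1+x)<\alpha$. Then Algorithm~\ref{alg:hfc} with $\Gamma=1$, $b=\lfloor m/2\rfloor$ and $\delta=1/m$ rejects all novelties with probability tending to one, uniformly over $G\in\gG_x$. For $\theta=0$ this also holds with $n=0$.
\item[(ii)] Suppose $\rho x/(1+x)>\alpha$. For some $G\in\gG_x$, every procedure that outputs a set of the form $\gR_r$ and has $\Pr(\FDP>\alpha)\to0$ uniformly has power tending to zero.
\item[(iii)] Suppose $\rho x/(1+\rho x)>\alpha$. For some $G\in\gG_x$, every procedure of any form with $\FDR\le\alpha$ uniformly has power bounded away from one.
\end{enumerate}
\end{theorem}

By (i) and (ii), not knowing the null costs threshold rules exactly the replacement of $\alpha$ by $\alpha/\rho$. The factor is $2$ without calibration data, and it decreases to $1$ as $n$ approaches the conformal requirement $1/\pi$. By (iii), allowing arbitrary rules with only FDR control can enlarge the critical value of $x$ by at most a factor $1/(1-\alpha)$.

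The distribution $G$ used in (ii) and (iii) has a density of order $\sqrt{\log m}\asymp\lambda_m$. Since $\rho>1$, the oracle can succeed in case (iii). Hence $o(\lambda_m)$ cannot be relaxed to $O(\lambda_m)$ in Theorem~\ref{the:oracle}(a), whatever the procedure.

\section{Concluding remark}\label{sec:conclude}

Two limitations should be kept in mind. First, HFC is not distribution-free, and Proposition~\ref{pro:barrier} shows that no method with its power can be. A small cluster of inliers hidden far in the tail would be reported as novel. In the conditional problem, finite-sample validity also requires the crude bounds $\psi$ and $\Gamma$.

Second, the power results are asymptotic. For Gaussian tails the floor grows only like $\sqrt{\log(m/k)}$, so HFC can be conservative at moderate $m$, and we have not evaluated it numerically. When many clean points are available, one can run HFC and conformal BH on the same scores at levels summing to $\alpha$ and keep the larger set. Its FDR is at most $\alpha$ whenever both methods are valid. Sharper finite-sample constants and dependent inliers are natural next problems.

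\appendix
\section{Related works}

\textbf{Shape-constrained backgrounds.} Comparing order statistics of an increasing-hazard law with exponential ones goes back to \citet{barlow}. Lemma~\ref{lem:exposure} is the total hazard construction of \citet{norros}. \citet{aj} estimate the largest log-concave component of a mixture, without FDR guarantees. Extreme spacings have been used for asymptotic outlier tests, for example by \citet{burridge}.

\textbf{Estimating false discoveries.} Counting points in a window below the threshold is the idea behind Storey's estimator \citep{storey}, and \citet{gao} minimize such estimators over windows. Conditioning on exceedance to reduce multiplicity appears in \citet{zhao}. These works assume valid p-values. Simultaneous FDP bounds along a path are studied by \citet{katsevich}. The second formula in \eqref{eq:bound} is the interpolation of \citet{goeman}.

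\textbf{Masking and lower bounds.} Censoring the data shown to a learner is a form of masking, as in \citet{adapt}. Our lower bounds split one mixture in two ways, a device used by \citet{rv}. Their notion of mimicking the oracle covers arbitrary alternatives and is stronger than ours. Theorem~\ref{the:price} shows that it is unattainable over the log-concave class.

\section{Proof of theorems}

\subsection{Two finite-sample lemmas}

\begin{lemma}\label{lem:exposure}
Let $V_j$, $j\in J$, be independent, with densities and hazards $h_j$. Let $T_1>\dots>T_{|J|}$ be their order statistics and put $T_{|J|+1}=-\infty$. Then the variables
\[
E_i=\int_{T_{i+1}}^{T_i}\sum_{j\in J:\,V_j>t}h_j(t)\,{\rm d}t,\qquad 1\le i\le|J|,
\]
are i.i.d.\ standard exponential. Extend them to an infinite i.i.d.\ sequence. Then
\[
B_{v,D}:=\exp\Big(-\sum_{i=v}^{v+D-1}\frac{E_i}i\Big)\sim\Beta(v,D).
\]
\end{lemma}

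\begin{proof}
Condition on $T_{i+1}=s$ and on the values and indices of all variables that are at most $s$. The other $i$ variables are independent, with their laws truncated to $(s,\infty)$. The hazard of their minimum $T_i$ is the sum of their hazards. Its integral up to $T_i$ is therefore standard exponential, whatever the conditioning. This proves the first claim. Next, $e^{-E_i/i}\sim\Beta(i,1)$. A product of independent $\Beta(i,1)$ variables over $v\le i<v+D$ is $\Beta(v,D)$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $J\subseteq\gU$ be as in Lemma~\ref{lem:exposure}, and let the other test scores be arbitrary. With probability at least $1-\delta/2$, the following holds for all functions $\hl\ge0$ simultaneously. If $h_j(t')\ge\hl(t)$ for all $j\in J$ and $t'\ge t$, then $|\gR_r\cap J|\le\hN_r$ for all $r$.
\end{lemma}

\begin{proof}
Let $I_{v,D}$ be the distribution function of $\Beta(v,D)$, so that $I_{v,D}(p)=\Pr({\rm NB}(D,p)\ge v)$. Each $I_{v,D}(B_{v,D})$ is uniform, and $\sum_{v\ge1}\sum_{D\in\D}\gamma_{v,D}=\delta/2$. Hence, with probability at least $1-\delta/2$, we have $I_{v,D}(B_{v,D})>\gamma_{v,D}$ for all $v\ge1$ and $D\in\D$.

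Work on this event. Fix $r$ and $D$, and suppose $v=|\gR_r\cap J|\ge1$. For $S_{r+D}<t<S_r$, the set of test points above $t$ contains $\gR_r$ and is contained in $\gR_{r+D-1}$. So $i(t)=\#\{j\in J:V_j>t\}$ lies between $v$ and $v+D-1$. It follows that
\[
\hl(S_{r+D})(S_r-S_{r+D})\le\int_{S_{r+D}}^{S_r}\frac1{i(t)}\sum_{j\in J:\,V_j>t}h_j(t)\,{\rm d}t\le\sum_{i=v}^{v+D-1}\frac{E_i}i .
\]
Thus $p_{r,D}\ge B_{v,D}$. Since $v\le r$, we get $I_{v,D}(p_{r,D})>\gamma_{v,D}\ge\gamma_{r,D}$. This means that $v\le Q_{\gamma_{r,D}}(D,p_{r,D})$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:valid}}

Let $T_1>\dots>T_{m-k}$ be the test inlier scores. Whenever the indices are in range,
\begin{equation}\label{eq:interlace}
S_q\ge T_q\ge S_{q+k}.
\end{equation}
The variable $\Fb(T_q)\sim\Beta(q,m-k-q+1)$ is stochastically between $\Beta(q,m-q+1)$ and $\Beta(q,m-b-q+1)$. Also, $\Fb(Y_q)\sim\Beta(q,n-q+1)$. Each anchor inequality, $\Fb(a)\ge L$ or $\Fb(s)\le U$, therefore fails with probability at most $\delta/(16q)$. There are four families and $\sum_{q\in\D}1/q=2$, so all of them hold with probability at least $1-\delta/2$.

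On that event, $\int_a^sh\ge\log(L/U)$ for all anchors with $a<s$. Assumption~\ref{ass:ifr} then gives
\begin{equation}\label{eq:floorvalid}
h(t')\ge\hl(t)\qquad\text{for all }t'\ge t.
\end{equation}
By Lemma~\ref{lem:gap} with $J=\gI$, we have $N_r\le\hN_r$ for all $r$ with probability at least $1-\delta$. Since $N_r\le N_{r'}+r-r'$ for $r'\le r$, we obtain $N_r\le\bar N_r$. In that case $\FDP\le\alpha-\delta$, and so $\FDR\le(\alpha-\delta)+\delta$. \qed

\subsection{Proof of Theorem~\ref{the:oracle}}

In asymptotic arguments, inequalities between random quantities are meant to hold with probability tending to one. Put $t_m(y)=\Fb^{-1}(yk/m)$ and $t_m=t_m(1)$. We first record four facts.

\textbf{(F1)} For each $y_0>0$, uniformly over $y_0\le y<m/k$ and $y_0k\le q\le m-k$,
\[
\#\{j\in\gI:V_j\ge t_m(y)\}=(1+o_p(1))\,yk,\qquad \Fb(T_q)=(1+o_p(1))\,q/m .
\]
Indeed, $\#\{j\in\gI:\Fb(V_j)\le u\}/(|\gI|u)$ is a reverse martingale in $u$, with mean one and variance at most $1/(|\gI|u)$. Doob's inequality gives the first claim, and the second follows by inversion. The analogous statement holds for the calibration sample.

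\textbf{(F2)} If $q\to\infty$ and $\log(1/\delta)=o(q)$, then $L(q,M)$ and $U(q,M)$ both equal $(1+o(1))q/M$. This follows from the binomial Chernoff bounds.

\textbf{(F3)} Uniformly over $r,D\le Ck$ and $p\le p_0<1$, we have $Q_{\gamma_{r,D}}(D,p)\le Dp/(1-p)+o(k)$. Indeed, for small $\eta>0$, Chernoff's bound gives
\[
Q_{\gamma_{r,D}}(D,p)\le\frac1\eta\Big\{D\log\frac{1-p}{1-pe^\eta}+\log\frac1{\gamma_{r,D}}\Big\}=\frac{Dp}{1-p}+O(\eta k)+\frac{o(k)}\eta .
\]

\textbf{(F4)} For each fixed $y\ge1$, there are constants $C$ and $a_0$ such that
\begin{equation}\label{eq:F4}
\Gamma\,\hl(t_m(y))\ge\frac{\log(1/\nu_m)-C}{\Fb^{-1}(\nu_m)-a_0}.
\end{equation}
Under (T), take the lower anchor with the largest $q\in\D$ not exceeding $(m-b)/2$. By \eqref{eq:interlace}, (F1) and (F2), it satisfies
\[
L\ge\frac{1-\bar\pi}5,\qquad \frac{1-\bar\pi}5\le\Fb(a)\le\frac{3+\bar\pi}4 .
\]
Put $a_0=\Fb^{-1}((3+\bar\pi)/4)$. Next take the upper anchor with $(y+2)k\le q<2(y+2)k$. It has $U=O(\nu_m)$ and $y\nu_m\le\Fb(s)=o_p(1)$. Hence $a_0\le a<s\le t_m(y)$ and $s\le\Fb^{-1}(\nu_m)$, which proves \eqref{eq:F4}. Under (C), use the calibration anchors in the same way, with $(m,b,k)$ replaced by $(n,0,n\nu_m)$ and $\bar\pi=0$. Here (F2) applies because $n\nu_m\ge\sqrt n$, and $s\le t_m(y)$ because $\nu_m\ge k/m$.

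\textbf{Reduction.} Let $r^*=|\gR^*_{\alpha'}|$. Then $\gR^*_{\alpha'}=\gR_{r^*}=\{j:V_j\ge t^*\}$, where $t^*=t_m(\alpha'r^*/k)$. Fix $\zeta>0$. It suffices to show that $\widehat r\ge r^*$ on the event $r^*\ge\zeta k$, and we work on this event. By (F1), $N_{r^*}=(\alpha'+o_p(1))r^*$. Since $r^*\le k+N_{r^*}$, we get $r^*\le C_0k$ with $C_0=2/(1-\alpha)$. We shall prove that
\begin{equation}\label{eq:goal}
\bar N_{r^*}\le(\alpha'+\eta)r^*+o_p(k)\qquad\text{for every }\eta>0.
\end{equation}
Since $\delta\to0$, taking $\eta<\alpha-\alpha'$ then gives $\widehat r\ge r^*$.

\textbf{Case (a).} Put $\eta_m=(\lambda_mg_m)^{-1/2}$, so that $\eta_m\lambda_m\to\infty$ and $\eta_mg_m\to0$. By \eqref{eq:F4}, for each fixed $y\ge1$ there is $c>0$ with $\hl(t_m(y))\ge c\lambda_m$. By \eqref{eq:floorvalid}, the true hazard is then at least $c\lambda_m$ on $[t_m(y),\infty)$ for large $m$. Hence $|t_m(y)-t_m|=O(1/\lambda_m)$, uniformly on compact subsets of $(0,\infty)$. In particular, $|t^*-t_m|\le\eta_m$.

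Let $r=\#\{j\in\gU:V_j>t_m+\eta_m\}$, so that $r\le r^*$. The expected number of novelties within $\eta_m$ of $t_m$ is at most $2k\eta_mg_m=o(k)$. Therefore
\[
r^*-r\le N_{r^*}+o_p(k)=\alpha'r^*+o_p(k).
\]
Choose $D\in\D\cap[3k,6k)$. By (F1), at most $2k+o_p(k)$ test scores exceed $t_m$, and more than $9k$ exceed $t_m(10)$. Thus $r+D\le9k$ and $t_m(10)\le S_{r+D}\le t_m$. If $r\ge1$, it follows that $p_{r,D}\le\exp(-c\lambda_m\eta_m)\to0$, and (F3) gives $\hN_r=o_p(k)$. This also holds if $r=0$. Now \eqref{eq:goal} follows from $\bar N_{r^*}\le\hN_r+r^*-r$.

\textbf{Case (b).} Let $h_\infty=\sup h$. Then $-\log\Fb(t)/t\to h_\infty$ as $t\to\infty$, so the right side of \eqref{eq:F4} tends to $h_\infty$. Take $r=r^*$, a large constant $A$ and $D\in\D\cap[Ak,2Ak)$. By \eqref{eq:interlace} and (F1),
\[
S_{r+D}\ge t_m(C_0+2A+1),\qquad \Fb(S_{r+D})\ge(1-o_p(1))\frac{D-k}m,\qquad \Fb(S_r)\le\frac{\alpha'r}m .
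\]
Since $h\le h_\infty$, we have $h_\infty(S_r-S_{r+D})\ge\log\{\Fb(S_{r+D})/\Fb(S_r)\}$. Together with $\hl(S_{r+D})\ge h_\infty-o_p(1)$, this gives $p_{r,D}\le\alpha'r/(D-k)+o_p(1)$. By (F3),
\[
\bar N_r\le\hN_r\le\frac{\alpha'rD}{D-k-\alpha'r}+o_p(k)\le\frac{A}{A-1-C_0}\,\alpha'r+o_p(k).
\]
Taking $A$ large proves \eqref{eq:goal}.

Finally, let $\Gamma=1$ and suppose that (b) fails. Either the support of $F$ is bounded above, or $h$ increases to infinity and $-\log\Fb(t)/t\to\infty$. In both cases $\lambda_m\to\infty$, so bounded densities satisfy (a). \qed

\subsection{Proof of Theorem~\ref{the:cond}}

Condition throughout on the covariates, the novelty responses, $\gD_c$ and any random seed of the learner.

\textbf{The floor.} Apply Lemma~\ref{lem:exposure} to the test inlier responses. By \eqref{eq:interlace}, $a\le T_{q_2}<T_{q_1}\le u$. Put $\bar h=\sup\{h(w'\mid X_j):j\in\gI,\ w'\le u\}$. Then
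\[
-\log B_{q_1,q_2-q_1}=\sum_{i=q_1}^{q_2-1}\frac{E_i}i\le\bar h\,(u-a).
\]
With probability $1-\delta/2$, the left side is at least $\log(1/U)$. On that event, Assumption~\ref{ass:cond} gives
\begin{equation}\label{eq:condfloor}
h(w\mid x)\ge\hl_0\qquad\text{for all }x\text{ and all }w\ge u^*.
\end{equation}

\textbf{The censored responses.} Let $J=\{j\in\gI:W_j>u^*\}$. For a fixed $J_0\subseteq\gI$, let $u^*_{J_0}$ be the value of $u^*$ obtained after setting $W_j=+\infty$ for $j\in J_0$. Moving responses within $(u^*,\infty]$ changes neither $u$ nor $a$, because $u^*\ge u$. Therefore
\[
\{J=J_0\}=\{W_j>u^*_{J_0}\text{ for all }j\in J_0\}\cap\{W_j\le u^*_{J_0}\text{ for all }j\in\gI\setminus J_0\},
\]
and $u^*=u^*_{J_0}$ on this event. The variable $u^*_{J_0}$ does not involve $(W_j)_{j\in J_0}$. By Fubini's theorem, given $J$ and the responses outside $J$, the variables $(W_j)_{j\in J}$ are independent, with their laws truncated to $(u^*,\infty)$. The same conditioning fixes $\hl_0$, $V$, $M$ and $t_0$.

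\textbf{Conclusion.} For $j\in J$ and $t=V(X_j,w)\ge t_0$, we have $w\ge u^*$. The conditional hazard of $V_j$ at $t$ is $h(w\mid X_j)/\partial_wV(X_j,w)$, which is at least $\hl_0/M$ under \eqref{eq:condfloor}. Apply Lemma~\ref{lem:gap} conditionally. With total probability at least $1-\delta$, it gives $|\gR_r\cap J|\le\hN_r$ for all $r$.

If $\hN_r<r$, then $p_{r,D}<1$ for some $D$, so $S_r>t_0$. Inliers outside $J$ have scores at most $t_0$, and hence $N_r=|\gR_r\cap J|\le\hN_r$. If $\hN_r=r$, this bound is trivial. The proof ends as for Theorem~\ref{the:valid}. \qed

\subsection{Proof of Theorem~\ref{the:condpower}}

After an affine change of the noise, we may assume that $F$ has median $0$ and upper quartile $1$. This preserves the hypotheses and the oracle. The functions $\mu$, $\sigma$ and $1/\sigma$ are bounded. We apply (F1) and (F3) with $\varepsilon_j$ in the role of the score.

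\textbf{The floor.} Since $k=o(q_1)$, \eqref{eq:interlace} and (F1) give
\[
u\to\infty,\qquad u=O_p((\log\log m)^{1/\kappa}),\qquad a=O_p(1).
\]
As in (F2), $\log(1/U)\sim\log\log m$. Since $\kappa>1$, we obtain $\hl_0\to\infty$ in probability. Moreover, $u^*\to\infty$ and $u^*=O_p((\log\log m)^{1/\kappa})$.

\textbf{The learner.} There are $m^{o(1)}$ cubes, and each contains $m^{1-o(1)}$ inliers. The novelties therefore form a fraction at most $m^{-\beta+o(1)}$ of any cube. By the Dvoretzky--Kiefer--Wolfowitz inequality and a union bound, the empirical distribution function of the inlier noise is within $m^{-1/3}$ of $F$ in every cube.

Within a cube, $\mu$ and $\sigma$ vary by $O(\exp(-c\sqrt{\log m}))$. The density $f$ is bounded away from zero near $0$ and $1$. Censoring at $u^*\to\infty$ does not affect the two quantiles. Hence
\[
\|\widehat\mu-\mu\|_\infty+\|\widehat\sigma-\sigma\|_\infty=o_p(1/\log m).
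\]
Thus $M=O_p(1)$, and $t_0=O_p((\log\log m)^{1/\kappa})$ is of smaller order than $t_m\asymp(\log m)^{1/\kappa}$. Also, $V_j$ is an increasing affine function of $\varepsilon_j$. This function is uniformly within $o_p(1)$ of the identity on $[-\log m,\log m]$.

\textbf{Comparison.} Fix $\eta>0$. The hazard of $F$ increases to infinity, so $t_m(y)-t_m\to0$ for each $y$. As in the proof of Theorem~\ref{the:oracle}, $|\gR^*_\alpha|\le C_0k$. Hence the oracle rejects only points with $\varepsilon_j\ge t_m-\eta$.

Let $r=\#\{j\in\gU:V_j>t_m+2\eta\}$ and $D\in\D\cap[3k,6k)$. A point with $V_j>t_m+\eta$ has $\varepsilon_j>t_m$, and there are at most $2k+o_p(k)$ such points. More than $9k$ inliers have $\varepsilon_j\ge t_m(10)$, and hence $V_j>t_0$. So $t_0\le S_{r+D}\le t_m+\eta$. If $r\ge1$, this gives $p_{r,D}\le\exp(-\eta\hl_0/M)\to0$. By (F3), $\hN_r=o_p(k)$.

It follows that either $r\le\eta k$ or $\gR\supseteq\gR_r$. The set $\gR_r$ contains every point with $\varepsilon_j>t_m+3\eta$. Therefore
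\[
\TDP(\gR^*_\alpha)-\TDP(\gR)\le\eta+\frac1k\#\{j\in\gO:t_m-\eta\le\varepsilon_j\le t_m+3\eta\}.
\]
By (4), the right side has expectation $O(\eta)$. Letting $\eta\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{the:price}}

Put $\bar k=m\pi$ and $\ell=\log(1/\pi)$. Then $k=(1+o_p(1))\bar k$ and $\mu\sim\sqrt{2\ell}$. Let $\phi$ be the standard normal density.

\textbf{Part (i).} Let $r=\#\{j\in\gU:V_j\ge\mu\}=(1+x+o_p(1))\bar k$. The set $\gR_r$ contains all novelties. Fix $\eta\in(0,1)$ and choose $D\in\D\cap[\eta\bar k,2\eta\bar k)$. Every score below $\mu$ belongs to an inlier, so (F1) gives $\bar\Phi(S_{r+D})=(1+o_p(1))(x\bar k+D)/m$. By Mills' ratio,
\[
\mu(S_r-S_{r+D})\ge\mu(\mu-S_{r+D})=\log\{1+D/(x\bar k)\}+o_p(1).
\]
Take the upper anchor $(S_q,U)$ with $(x+4)\bar k\le q<2(x+4)\bar k$. It satisfies $S_q\le S_{r+D}$, $S_q=(1+o_p(1))\sqrt{2\ell}$ and $\log U=-\ell+O(1)$.

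If $\theta>0$, take a calibration lower anchor with $q\asymp\log^2m$. If $\theta=0$, take the test lower anchor used in (F4). In both cases, $a=(\sqrt\theta+o_p(1))\sqrt{2\ell}$ and $\log L=-(\theta+o(1))\ell$. Hence
\[
\hl(S_{r+D})\ge(1-o_p(1))\frac{(1-\theta)\ell}{(1-\sqrt\theta)\sqrt{2\ell}}=(1-o_p(1))\frac\mu\rho .
\]
By (F3),
\[
\hN_r\le\frac{D}{\{1+D/(x\bar k)\}^{1/\rho}-1}+o_p(\bar k)=(1+O(\eta))\rho x\bar k+o_p(\bar k).
\]
For small $\eta$ this is below $(\alpha-\delta)r$, so $\widehat r\ge r$. None of the error terms depends on $G$.

\textbf{A second explanation of the data.} The class $\gG_x$ shrinks as $x$ decreases, and $\alpha<1/2$. In parts (ii) and (iii) we may therefore decrease $x$ so that $\rho x<1$ while keeping the assumed inequality.

Define $a$ by $\bar\Phi(a)=1/(n\ell)$. Then $a/\mu\to\sqrt\theta$, and $\lambda:=(a+\mu)/2\sim\mu/\rho$. Put
\[
\tilde g(t)=\begin{cases}\phi(t),&t\le a,\\ \phi(a)e^{-\lambda(t-a)},&t>a,\end{cases}\qquad\qquad g(t)=\lambda e^{-\lambda(t-\mu)}\I\{t\ge\mu\}.
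\]
Let $G\in\gG_x$ have density $g$. The function $\tilde g$ is log-concave because $\lambda\ge a$. On $[a,\mu]$, $\log\tilde g$ is the chord of $\log\phi$. Hence $\tilde g\le\phi$ on $(-\infty,\mu]$ and $\tilde g(\mu)=\phi(\mu)\sim\mu x\pi$. It follows that
\begin{equation}\label{eq:prop}
(1-\pi)\tilde g=c_m\pi g\quad\text{on }[\mu,\infty),\qquad c_m\to\rho x<1 .
\end{equation}
For large $m$, we thus have $(1-\pi)\tilde g\le q:=(1-\pi)\phi+\pi g$ everywhere.

Let $Z=\int\tilde g$. In the \emph{second model}, inliers have the log-concave density $\tilde g/Z$, and a test point is an inlier with probability $(1-\pi)Z$. Novelties have density proportional to $q-(1-\pi)\tilde g$. In both models the test scores are i.i.d.\ with density $q$. Moreover,
\[
\|\tilde g-\phi\|_1\le2\bar\Phi(a)+O(\pi)=o(1/n).
\]
So the laws of the full data are within $o(1)$ in total variation. Also $Z\to1$, so the second model has at most $m/2$ novelties with probability tending to one. Uniform guarantees therefore hold in both models, up to $o(1)$.

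\textbf{Part (ii).} In the second model, divide by $\bar k$ the numbers of test points and of inliers above $\mu+y/\mu$. In probability and locally uniformly in $y$, these ratios converge to
\[
\Lambda(y)=xe^{-y}+\min(1,e^{-y/\rho})\qquad\text{and}\qquad\Lambda_0(y)=\rho xe^{-y/\rho},
\]
respectively. For $y\ge0$, we have $\Lambda_0/\Lambda\ge\rho x/(1+x)$, with equality at $y=0$. For $y<0$ with $\Lambda(y)\le2$, we have $xe^{-y}\le1$, and so
\[
\frac{\rm d}{{\rm d}y}\log\frac{\Lambda_0}{\Lambda}=-\frac1\rho+\frac{xe^{-y}}{1+xe^{-y}}\le-\frac1\rho+\frac12\le0 .
\]
Thus $\Lambda_0/\Lambda\ge\rho x/(1+x)>\alpha$ whenever $\Lambda\le2$.

Fix $\zeta>0$. In the second model, all sets $\gR_r$ with $\zeta\bar k\le r\le2\bar k$ have $\FDP>\alpha$. In the Gaussian model, all sets with $r>2\bar k$ have $\FDP\ge1/2-o_p(1)>\alpha$. The procedure must avoid each range in the corresponding model. The two data laws agree up to $o(1)$, so it avoids both ranges in the Gaussian model. It therefore rejects $o_p(\bar k)$ points.

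\textbf{Part (iii).} Given the data, point $j$ is an inlier in the second model with probability $(1-\pi)\tilde g(V_j)/q(V_j)$. By \eqref{eq:prop}, this is at least $c_m\pi g(V_j)/q(V_j)$. The latter is $c_m$ times the probability that $j$ is a novelty in the Gaussian model.

Average over $j\in\gR$ and take expectations. The averages lie in $[0,1]$, so changing the law of the data costs $o(1)$. With $\E$ and $\Pr$ referring to the Gaussian model, we get
\[
\alpha+o(1)\ge c_m\,\E\Big(\frac{|\gR\cap\gO|}{|\gR|\vee1}\Big)\ge c_m\{\Pr(\gR\ne\emptyset)-\alpha-o(1)\}.
\]
The power is therefore at most $\alpha(1+\rho x)/(\rho x)+o(1)$, and this limit is less than one. \qed

\subsection{Proof of Proposition~\ref{pro:barrier}}

For (i), consider the model with no novelties and inlier law $(1-\pi)N(0,1)+\pi G$. In this model, $\Pr(\gR\ne\emptyset)=\FDR\le\alpha$. Its data law is within $n\pi$ of that of the Gaussian model in total variation.

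For (ii), put $a=\sqrt{2\log(n+1)}+\log\log m$ and $w=\mu+\log\log m$. Let $\tilde g(t)=\phi(t)$ for $t\le a$, and $\tilde g(t)=\phi(a)e^{-a(t-a)}$ for $t>a$. Then $\tilde g$ is log-concave and $\tilde g\ge\phi$. Its integral satisfies $1\le Z\le1+\phi(a)/a$, so $Z^{n+1}\to1$. For $t\le w$, we have $\phi(t-\mu)\le e^{aw}\tilde g(t)$, where $e^{aw}=m^{o(1)}$.

The p-values are valid under the density $\tilde g/Z$. For a novelty $j$, a change of measure therefore gives
\[
\Pr(p_j\le\pi\log m)\le Z^{n+1}e^{aw}\pi\log m+\bar\Phi(\log\log m)\to0 .
\]
On the event $|\gR|\le m\pi\log m$, every rejected point has $p_j\le\pi\log m$, so this event contributes $o(1)$ to the power. On the complementary event, $\FDP\ge1-o_p(1)$, so its probability is at most $\alpha+o(1)$. \qed

\begin{thebibliography}{99}\small
\bibitem[Abraham et~al.(2024)]{acr} Abraham, K., Castillo, I., Roquain, E. (2024). Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} 52.
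\bibitem[Arias-Castro and Chen(2017)]{ac} Arias-Castro, E., Chen, S. (2017). Distribution-free multiple testing. \emph{Electron. J. Stat.} 11.
\bibitem[Arias-Castro and Jiang(2021)]{aj} Arias-Castro, E., Jiang, H. (2021). Extending the Patra--Sen approach to estimating the background component in a two-component mixture model. arXiv:2106.13925.
\bibitem[Barlow and Proschan(1966)]{barlow} Barlow, R.E., Proschan, F. (1966). Tolerance and confidence limits for classes of distributions based on failure rate. \emph{Ann. Math. Statist.} 37.
\bibitem[Bates et~al.(2023)]{bates} Bates, S., Cand\`es, E., Lei, L., Romano, Y., Sesia, M. (2023). Testing for outliers with conformal p-values. \emph{Ann. Statist.} 51.
\bibitem[Benjamini and Hochberg(1995)]{bh} Benjamini, Y., Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57.
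\bibitem[Burridge and Taylor(2006)]{burridge} Burridge, P., Taylor, A.M.R. (2006). Additive outlier detection via extreme-value theory. \emph{J. Time Ser. Anal.} 27.
\bibitem[Deng and Fu(2026)]{deng} Deng, M., Fu, Y. (2026). Smoothed conformal testing with small calibration sets. arXiv:2611.27315.
\bibitem[Efron(2004)]{efron} Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} 99.
\bibitem[Fithian and Lei(2022)]{fithian} Fithian, W., Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. \emph{Ann. Statist.} 50.
\bibitem[Gao and Roquain(2026)]{gao} Gao, Z., Roquain, E. (2026). On min-Storey estimators for multiple testing and conformal novelty detection. arXiv:2603.17984.
\bibitem[Goeman et~al.(2021)]{goeman} Goeman, J.J., Hemerik, J., Solari, A. (2021). Only closed testing procedures are admissible for controlling false discovery proportions. \emph{Ann. Statist.} 49.
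\bibitem[Hennh\"ofer and Preisach(2026)]{henn} Hennh\"ofer, O., Preisach, C. (2026). Beyond validity: statistical power limits in the joint discovery process of conformal anomaly detection. arXiv:2603.23205.
\bibitem[Katsevich and Ramdas(2020)]{katsevich} Katsevich, E., Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. \emph{Ann. Statist.} 48.
\bibitem[Lee et~al.(2026)]{lee} Lee, J., Popov, I., Ren, Z. (2026). Full conformal novelty detection. arXiv:2501.02703.
\bibitem[Lei and Fithian(2018)]{adapt} Lei, L., Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80.
\bibitem[Marandon et~al.(2024)]{ada} Marandon, A., Lei, L., Mary, D., Roquain, E. (2024). Adaptive novelty detection with false discovery rate guarantee. \emph{Ann. Statist.} 52.
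\bibitem[Mary and Roquain(2022)]{mary} Mary, D., Roquain, E. (2022). Semi-supervised multiple testing. \emph{Electron. J. Stat.} 16.
\bibitem[Norros(1986)]{norros} Norros, I. (1986). A compensator representation of multivariate life length distributions, with applications. \emph{Scand. J. Statist.} 13.
\bibitem[Roquain and Verzelen(2022)]{rv} Roquain, E., Verzelen, N. (2022). False discovery rate control with unknown null distribution: is it possible to mimic the oracle? \emph{Ann. Statist.} 50.
\bibitem[Storey et~al.(2004)]{storey} Storey, J.D., Taylor, J.E., Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B} 66.
\bibitem[Tian et~al.(2025)]{tian} Tian, Y., Zhao, Z., Sun, W. (2025). Conformalized multiple testing under unknown null distribution with symmetric errors. arXiv:2509.04231.
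\bibitem[Wu et~al.(2024)]{lcp} Wu, X., Lu, L., Wang, Z., Zou, C. (2024). Conditional testing based on localized conformal p-values. arXiv:2409.16829.
\bibitem[Wu et~al.(2026)]{del} Wu, X., Liu, J., Ren, H., Zou, C. (2026). Conformal novelty detection via data-enhanced localization. arXiv:2610.34999.
\bibitem[Zhao et~al.(2019)]{zhao} Zhao, Q., Small, D.S., Su, W. (2019). Multiple testing when many p-values are uniformly conservative, with application to testing qualitative interaction in educational interventions. \emph{J. Amer. Statist. Assoc.} 114.
\end{thebibliography}

\end{document}
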